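\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ones}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title{Cube-truncated Hadamard simplices:\\ a sharp normality bound and the Sylvester classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Santos asked when the intersection $P_{m,n}$ of a dilated Hadamard simplex $m\Delta$ with the cube $[-n,n]^d$ is integral, and when it is normal. Lebedev recently gave sufficient conditions. For every Hadamard matrix we prove normality when $m\ge\rho n+2$, where $4\rho$ is the largest $\ell_1$-norm of a sum of four distinct vertices of $\Delta$. This bound is sharp for every matrix. For Sylvester matrices of order $2^k\ge16$ we determine all integral members of the family. For $k\ge33$ we also determine all normal members: they are exactly the integral members with $m\ne(\rho-1)n+1$.
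\end{abstract}

\section{Introduction}

Take a Hadamard matrix of order $N\ge8$, normalize a marked column to ones, and delete it. Let $d=N-1$, and let $\Delta$ be the convex hull of the resulting rows $v_i\in\{\pm1\}^d$. For positive odd integers $n<m<dn$ put
\[
P=P_{m,n}=m\Delta\cap[-n,n]^d=\{x\in[-n,n]^d: v_i\cdot x\ge-m\ \ \forall i\},\qquad
Q=Q_{m,n}=\tfrac12(P+n\ones).
\]
The \emph{lattice points} of $P$ are those with odd coordinates; they correspond to the integer points of $Q$. We call $P$ \emph{integral} if its vertices are lattice points. We call it \emph{normal} if $Q$ has the integer decomposition property (IDP): for all $t\ge1$, each integer point of $tQ$ is a sum of $t$ integer points of $Q$. A rational polyhedron with IDP has integer vertices, as one sees by decomposing a multiple of a vertex.

Define
\[
\rho=\tfrac14\max_{|S|=4}\Bigl\|\sum_{i\in S}v_i\Bigr\|_1 .
\]
This is an integer with $2\le\rho\le(d-3)/2$ (Section~\ref{s:quartets}). The \emph{Sylvester} matrix of order $N=2^k$ has entries $(-1)^{r\cdot j}$ for $r,j\in\F_2^k$, and $\rho=3N/8-1$. We mark its column $j=0$; other choices give equivalent polytopes \cite[Theorem~4.8]{L}.

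\subsection*{Previous results}
Santos \cite[Question~5]{S} asked which $P_{m,n}$ are integral, normal or smooth. As reported in \cite{L}, he also asserted nonnormality for $m<N/4$. The best results known to us are the following, all due to Lebedev \cite{L}.
\begin{itemize}
\item The smooth members are classified, and they are normal.
\item For any matrix, $P$ is normal if $m>(d-1)n/2$ or $m\ge(d-3)n/2+d-1$ (Corollary~3.2, Theorem~4.6). It is integral if $d=7$, or if $d\ge15$ and $m\ge(d-5)n/2$ (Proposition~2.4, Theorem~2.3).
\item For Sylvester orders $N\ge16$, $P$ is integral if $m\ge\rho n$, nonintegral if $m=\rho n-2$, and normal if $m\ge\rho n+N-2$ (Theorem~4.8).
\item There is a nonintegral member with $d=11$, and an integral nonnormal member with $d=15$.
\end{itemize}

\subsection*{New results}

\begin{main}\label{A}
For every marked Hadamard matrix of order $N\ge8$:
\begin{enumerate}
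\item[(i)] $P_{m,n}$ is normal whenever $m\ge\rho n+2$;
\item[(ii)] if $\rho^*$ is the even number in $\{\rho-1,\rho\}$, then $P_{\rho^*n+1,\,n}$ is nonnormal for every odd $n$.
\end{enumerate}
\end{main}

Thus Lebedev's additive term $N-2$ drops to $2$. The bound is sharp for each matrix: at $n=1$, the largest odd $m$ not covered by (i) is the one in (ii). For $N=8$ we have $\rho=2$, so there are integral nonnormal members already in dimension seven.

For the Sylvester matrix of order $2^k$, let $D_k$ be the least common denominator of the vertices of the single rational polytope $Q_{k+1,k-1}$, defined by the formula above regardless of parity.

\begin{main}\label{B}
For the Sylvester matrix of order $N=2^k\ge16$, the polytope $P_{m,n}$ is integral if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $m>\rho n$;
\item[(b)] $(\rho-1)n<m\le\rho n$ and $m\equiv\rho n\pmod4$;
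\item[(c)] $m\le\frac{k+1}{k-1}\,n$ and $m\equiv n\pmod{2D_k}$.
\end{enumerate}
\end{main}

\begin{main}\label{C}
For the Sylvester matrix of order $N=2^k$ with $k\ge33$, and all $m,n$,
\[
P_{m,n}\text{ is normal}\iff P_{m,n}\text{ is integral and }m\ne(\rho-1)n+1 .
\]
The same holds for $4\le k\le32$, except possibly for members of type \textup{(b)} with $3\le n<10^4/N$ and members of type \textup{(c)} with $m-n<2ND_k$.
\end{main}

So Santos's normality question is answered for all large Sylvester matrices. For $n=1$ the answer is complete for all $k\ge4$: $P_{m,1}$ is integral exactly when $m\ge\rho$, and normal exactly when $m\ge\rho+2$. We do not settle the exceptional cases of Theorem~\ref{C}, give a closed formula for $D_k$, or classify non-Sylvester matrices below the bound of Theorem~\ref{A}.

The exchange argument in Section~\ref{s:exchange} extends the one-unit transfer in \cite[Theorem~3.1]{L}, and Theorem~\ref{A}(ii) generalizes the parity tetrahedron in \cite[Proposition~3.3]{L}. Other borrowed tools are credited where they are used.

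The \emph{slack} of row $i$ is $\sigma_i=(v_i\cdot x+m)/2$. In the coordinates of $Q$ its coefficients are $\pm1$. At a lattice point, \emph{all slacks are integers of the same parity}, because $\sigma_i-\sigma_j$ is a signed sum of $N/2$ odd numbers for $i\ne j$. Unit vectors are written $\e_i$.

\section{An exchange theorem}\label{s:exchange}

Any four slacks sum to at least $2(m-\rho n)$ on the cube. So Theorem~\ref{A}(i) is a special case of the following result, which needs no orthogonality.

\begin{theorem}
Let $B\subset\R^d$ be an axis-parallel box with integer vertices. Let $\sigma_i(y)=a_i\cdot y-b_i$ be finitely many functions with $a_i\in\{\pm1\}^d$ and with integers $b_i$ of a common parity. Suppose that the sum of any four of them, with distinct indices, is at least $4$ on $B$. Then $Q=\{y\in B:\sigma_i(y)\ge0\ \forall i\}$ has IDP.
\end{theorem}

\begin{proof}
We induct on the number of inequalities; a box has IDP. Fix an index $r$ and an integer point $Z\in tQ$. By induction, $Z$ is a sum of $t$ integer points of $B$ satisfying all inequalities except possibly the $r$th. Choose them to minimize the total violation $\sum\max(0,-\sigma_r)$, and suppose it is positive. Then two summands $p,q$ have $\sigma_r(p)<0<\sigma_r(q)$.

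Write $q-p$ as a sum of $\|q-p\|_1$ signed unit vectors, called \emph{steps}. To \emph{perform} a step $w$ is to replace $(p,q)$ by $(p+w,q-w)$. Any collection of steps can be performed inside $B$. Call $w$ \emph{useful} if $a_r\cdot w=1$. More than half of the steps are useful.

If $\sigma_r(q)-\sigma_r(p)=2$, then all slacks at $p$ and $q$ are odd, and performing one useful step contradicts minimality. So $\sum_w a_r\cdot w\ge3$. Performing one or two useful steps therefore decreases the violation, and it remains to preserve the other inequalities.

A \emph{guard} is a pair $(i,z)$ with $i\ne r$, $z\in\{p,q\}$ and $\sigma_i(z)\le1$. Let $C_p$ and $C_q$ be the index sets of the guards at $p$ and $q$. The hypothesis gives $|C_p|\le2$. A step \emph{hurts} a guard if performing it decreases that slack, and otherwise \emph{spares} it. If $(i,p)$ and $(i,q)$ are both guards, each step hurts exactly one of them.

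It suffices to find two useful steps that hurt no common guard; we call them \emph{partners}. If they are distinct, we perform both. If they are the same step, it hurts no guard and we perform it once.

\smallskip
\emph{(1) Each guard is spared by some useful step.} Let $\gamma(w)=\pm1$ be the change in its slack caused by $w$. Then $\sum_w\gamma(w)\ge-1$, so $\sum_w(a_r\cdot w+\gamma(w))>0$.

\smallskip
Next take disjoint sets $I\subseteq C_p$ and $J\subseteq C_q$ with $|I|+|J|=3$. Put
\[
\alpha(w)=\sum_{i\in I\cup\{r\}}a_i\cdot w,\qquad \beta(w)=-\sum_{i\in J}a_i\cdot w .
\]
Apply the hypothesis to $I\cup J\cup\{r\}$ at the point $p+\sum_{\alpha(w)<\beta(w)}w=q-\sum_{\alpha(w)\ge\beta(w)}w$ of $B$. Since $\sum_{I\cup\{r\}}\sigma_i(p)+\sum_J\sigma_i(q)\le2$, we obtain
\begin{equation}\label{e:min}
\sum_w\min(\alpha(w),\beta(w))>0 .
\end{equation}
The case $|J|=2$ gives:

\smallskip
\emph{(2) If $i\in C_p$ and $j,l\in C_q$ are distinct, some useful step spares $(i,p)$, $(j,q)$ and $(l,q)$.}

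\smallskip
\emph{(3) Given three guards, some useful step hurts at most one of them.} If two share an index, apply (1) to the third. Otherwise they define $I,J$ as above, with $J\ne\emptyset$. If $|J|=3$, then \eqref{e:min} gives a step with $\alpha=1$ and $\beta\ge1$. If $|J|=2$, use (2). If $|J|=1$ and the claim fails, each useful step contributes at most $-1$ to \eqref{e:min} and each other step at most $1$. This is impossible, since useful steps are the majority.

\smallskip
By (1), a useful step that hurts at most one guard has a partner. By (1) and (3), such a step exists if there are at most three guards. Three cases remain.

\emph{Case $|C_p|=|C_q|=2$.} If $C_p\ne C_q$, then (2) gives a useful step hurting at most one guard. If $C_p=C_q=\{i,j\}$, then by (1) each of $a_i\cdot w$ and $a_j\cdot w$ takes both signs on useful steps. Hence two useful steps have opposite vectors $(a_i\cdot w,a_j\cdot w)$, and they are partners.

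\emph{Case $|C_q|=3$, $C_p\ne\emptyset$.} By (2), some useful step hurts at most one guard at $p$ and at most one at $q$. If it hurts one of each, their indices differ, and (2) supplies a partner.

\emph{Case $|C_q|\ge4$.} The hypothesis forces all guards at $q$ to have slack $1$. So all slacks at $q$ are odd and positive. Each step $w$ hurts at most two guards at $q$, since otherwise four slacks at $q-w$ would sum to at most $2$. If some useful step hurts no guard at $p$, perform it alone. Otherwise, by (1), some useful step hurts exactly one guard $(i,p)$ at $p$. The guards it hurts at $q$ have indices in a pair $\{j,l\}\subseteq C_q\setminus\{i\}$, and (2) supplies a partner.
\end{proof}

\section{Four rows, and sharpness}\label{s:quartets}

We recall the standard description of four Hadamard rows (see \cite{O}). Restricted to a set $S$ of four rows, each column is, up to sign, one of eight \emph{types}:
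\[
f_0=(1,1,1,1),\quad f_1=(1,1,-1,-1),\quad f_2=(1,-1,1,-1),\quad f_3=(1,-1,-1,1),
\]
and $o_i=f_0-2\e_i$ for $1\le i\le4$. On three rows, each pattern up to sign occurs $N/4$ times. Hence the multiplicities of any $f_l$ and any $o_i$ sum to $N/4$. Counting the marked column, each $f_l$ therefore occurs $a_S\ge1$ times and each $o_i$ occurs $N/4-a_S$ times. It follows that
\[
\tfrac14\Bigl\|\sum_{i\in S}v_i\Bigr\|_1=N/2-1-a_S ,
\]
and that the entrywise product of the four full rows has sum $8a_S-N$.

Fix $S$ with $a=a_S$ minimal, so that $\rho=N/2-1-a$. We have $a<N/4$, because two quadruples sharing three rows cannot both have product $\ones$. For the Sylvester matrix, $a_S=N/4$ if the four labels sum to zero, and $a_S=N/8$ otherwise.

\begin{lemma}\label{l:psi}
There is $\psi\in\{0,\pm1\}^d$, nonzero on all columns of types $f_0,o_1,\dots,o_4$, with $v_i\cdot\psi=\rho^*$ for $i\in S$ and $v_r\cdot\psi\le\rho^*$ for $r\notin S$.
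\end{lemma}

\begin{proof}
Let $\phi$ be the entrywise sign of $\sum_{i\in S}v_i$, with $\operatorname{sign}0=0$. On $\{\pm1\}^4$ we have
\[
\operatorname{sign}(z_1+z_2+z_3+z_4)=\tfrac38\sum_i z_i-\tfrac18\sum_{i<j<l}z_iz_jz_l .
\]
Multiply by a full row and sum over all $N$ columns. For $i\in S$ this gives $1+v_i\cdot\phi=3N/8-(8a-N)/8$, so $v_i\cdot\phi=\rho$. For $r\notin S$, minimality of $a$ gives $1+v_r\cdot\phi\le-4(8a-N)/8$, so $v_r\cdot\phi\le\rho-3a$.

If $a$ is odd, then $\rho^*=\rho$ and we take $\psi=\phi$. If $a$ is even, reverse $\phi$ in one column of type $o_1$. This changes $(v_i\cdot\phi)_{i\in S}$ by $-2o_1=-f_0+f_1+f_2+f_3$. Cancel $f_1,f_2,f_3$ by placing an entry $\pm1$ in one column of each of these types. The rows of $S$ now have value $\rho-1=\rho^*$. The others have value at most $\rho-3a+5\le\rho-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Let $m=\rho^*n+1$. The integer point $-n\psi$ lies in $P$ and has slack $1/2$ in each row of $S$. If $P$ were normal, it would be the midpoint of two lattice points $x,x'$ of $P$. Then $x$ agrees with $-n\psi$ wherever $\psi\ne0$, so $\sum_{i\in S}\sigma_i(x)=2$. But these four slacks lie in $\{0,1\}$ and have the same parity, a contradiction.
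\end{proof}

\section{The nonintegral range}\label{s:middle}

From now on the matrix is Sylvester, with $k\ge4$. Put $\mu=m/n$ and $h=(m-n)/2$.

For $k'<k$, deleting the coordinates $j\notin\F_2^{k'}$ maps $P_{m,n}$ onto the polytope $P_{m,n}$ of order $2^{k'}$. For one inclusion, average the rows with given first $k'$ bits; for the other, extend by zeros. Hence
\begin{equation}\label{e:proj}
\text{integrality at order $2^k$ implies integrality at all smaller orders.}
\end{equation}

\begin{proposition}\label{p:mid}
If $3\le\mu\le\rho-1$, then $P$ is not integral.
\end{proposition}

\begin{proof}
The intervals $[\max(3,a),3a-2]$ for $a=2,4,8,\dots,N/8$ cover $[3,\rho-1]$. By \eqref{e:proj} we may assume that $\mu$ lies in the interval with $a=N/8$.

Take $S=\{0,\e_1,\e_2,\e_3\}$, so that the type of a column is given by its first three bits. Modify the vector $\psi$ constructed in Lemma~\ref{l:psi} as follows. Average it over each of the types $f_1,f_2,f_3$. On the $a-1$ unmarked columns of type $f_0$, replace $1$ by $1-\theta$, where $\theta=(\rho-1-\mu)/(a-1)\in[0,2]$. Call the result $\psi'\in[-1,1]^d$.

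The eight rows $r\in\F_2^3$ are constant on types, so $v_r\cdot\psi'=v_r\cdot\psi-\theta(a-1)\le\mu$, with equality on $S$. Every other full row sums to zero over each type. Since $\psi'$ is constant on types apart from the one reversed entry, such a row has $v_r\cdot\psi'\le2-(1-\theta)\le3\le\mu$. Thus $x^0=-n\psi'\in P$.

Consider the face of $P$ on which the rows of $S$ are tight and the coordinates of types $o_i$ have the values $\pm n$ that they have at $x^0$. Combining the four tight equations with the signs $f_1$ shows that the sum of the coordinates of type $f_1$ is constant on this face. At $x^0$ this sum is $n$. At a lattice point it would be even, since $a$ is even. So this nonempty face has no lattice point.
\end{proof}

For smaller $\mu$ we use barycentric coordinates: $x=\sum_r\lambda_rv_r$, where $\lambda$ is a measure of total mass $m$ on $\F_2^k$. The hyperplane $W_j=\{r:r\cdot j=1\}$ has mass $(m-x_j)/2$, and its complement has mass $(m+x_j)/2$. Therefore
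\begin{equation}\label{e:measure}
P=\{\lambda\ge0:\ \lambda(\F_2^k)=m,\ \ \lambda(W)\ge h\text{ for all affine hyperplanes }W\}.
\end{equation}
In these coordinates the lattice, in every degree, is $\Lambda=\{\lambda:\lambda(W)\in\Z\ \forall W\}$.

\begin{proposition}\label{p:lowmid}
If $\frac{k+1}{k-1}<\mu<3$, then $P$ is not integral.
\end{proposition}

\begin{proof}
The hypothesis says $3<m/h<k+1$. By \eqref{e:proj} we may assume $k-1<m/h<k+1$, still with $k\ge4$.

\emph{Suppose $h$ is even.} Take an affine basis $r_1,\dots,r_{k+1}$ of $\F_2^k$, and put $\theta=((k+1)h-m)/4\in(0,h/2)$. Give mass $h-\theta$ to each of $r_1,\dots,r_5$, mass $\theta$ to $r_*=r_1+\dots+r_5$, and mass $h$ to each remaining basis point.

Every hyperplane contains a basis point, and contains an even number of $r_1,\dots,r_5,r_*$. So its mass is at least $h$. The $k+1$ hyperplanes containing exactly one basis point are tight. Together with the support and the total mass they determine $\lambda$, which is thus a vertex. The hyperplane whose basis points are $r_1,r_2$ has mass $2h-2\theta$. This is not an integer, because $(k+1)h-m$ is odd.

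\emph{Suppose $h$ is odd.} Give mass $h(\operatorname{wt}(r)-1)/8$ to each nonzero $r\in\F_2^4$, where wt is Hamming weight; these masses total $17h/8$. Give mass $h$ to each of $\e_5,\dots,\e_k$, and the positive remainder to $0$.

The points of $\F_2^4$ contribute $0$, $3h/2$ or $h$ to $\lambda(W_j)$, according as the first four bits of $j$ have weight $0$, $1$ or at least $2$. So $h\le\lambda(W_j)\le(k-\frac52)h\le m-h$ for all $j\neq0$, and $\lambda\in P\setminus\Lambda$.

Let $\nu$ be a direction preserving the total mass and all tight constraints. Tightness of $W_{\e_5},\dots,W_{\e_k}$ shows that $\nu$ is supported on $\F_2^4$. There its Fourier coefficients vanish except in weight one, so $\nu_r=\sum_{i\le4}\alpha_i(-1)^{r\cdot\e_i}$. Since $\nu$ vanishes at $\e_1,\dots,\e_4$, all $\alpha_i$ are zero. Hence $\lambda$ is a vertex.
\end{proof}

\section{The range $m\le\frac{k+1}{k-1}n$}\label{s:low}

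This range is $m\ge(k+1)h$. Let $K$ be the polytope \eqref{e:measure} for $(m,h)=(k+1,1)$. By the definition of $D_k$, the vertices of $hK$ lie in $\Lambda$ if and only if $D_k\mid h$.

\begin{lemma}\label{l:cover}
Let $b>0$. Suppose $\lambda\ge0$ has total mass greater than $(k+1)b$. Then the points lying in no hyperplane of mass exactly $b$ carry mass greater than $b$.
\end{lemma}

\begin{proof}
Write each hyperplane of mass $b$ as $\{\varphi=1\}$ with $\varphi$ affine. Among these $\varphi$, choose a basis of their span. The chosen hyperplanes have the same union as all of them. There are at most $k+1$, so by the mass bound their union misses a point. All the $\varphi$ vanish there, so the basis has at most $k$ elements. The union thus has mass at most $kb$.
\end{proof}

\begin{proposition}\label{p:lowint}
If $m\ge(k+1)h$, then $P$ is integral if and only if $D_k\mid h$.
\end{proposition}

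\begin{proof}
Given $\lambda\in P$, minimize the mass of $\lambda'$ subject to $0\le\lambda'\le\lambda$, all $\lambda'(W)\ge h$, and mass at least $(k+1)h$. By Lemma~\ref{l:cover} the minimum is $(k+1)h$. Hence
\[
P=hK+(m-(k+1)h)\Sigma,
\]
where $\Sigma$ is the simplex spanned by the unit masses; the inclusion $\supseteq$ is clear. The second summand has vertices in $\Lambda$. Each vertex of a Minkowski sum is a sum of vertices of the summands, and each vertex of $hK$ occurs in this way. The claim follows.
\end{proof}

We next show that $D_k$ is very large. The proof encodes binary expansions in a three-way transportation problem, in the spirit of De Loera and Onn \cite{DO}.

\begin{lemma}\label{l:big}
If $k\ge33$, then every integer $q$ with $2\le q\le N^3$ divides $2D_k$.
\end{lemma}

\begin{proof}
Take $h=D_k$ and $n$ odd and large. By Proposition~\ref{p:lowint} and \eqref{e:proj}, the polytope $P_{n+2h,n}$ with label space $V^3$, where $V=\F_2^{\lfloor k/3\rfloor}$, is integral. Use the coordinates $u=(n\ones-x)/2\ge0$, and set $u_0=0$. Row $r\ne0$ reads
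\[
\hat u(r):=\sum_ju_j(-1)^{r\cdot j}\le h .
\]
The rows with exactly one nonzero component in $V^3$ are all tight if and only if, for some $c$, each of the three marginals of $u$ equals $h+c$ at $0$ and $c$ elsewhere.

Write $q$ in binary: $q_0=1$, $q_i=2q_{i-1}+b_i$ with $b_i\in\{0,1\}$, and $q_g=q$, where $g\le3k$. Put $\ell=3g$. Since $k\ge33$, we have $|V|\ge54k+6\ge6\ell+6$. Partition $V=\{0\}\sqcup G\sqcup F$ with $|G|=\ell$.

Cover the vertices of the complete bipartite graph with edge set $G\times G$ by disjoint cycles $C_0,\dots,C_{g-1}$, where $C_0$ has length $2(g+2)$ and the others have length $4$. Call the edges of each cycle alternately positive and negative. Choose disjoint edge sets $T_1,\dots,T_g$, where $T_i$ consists of two positive edges of $C_{i-1}$, a further $b_i$ positive edges of $C_0$, and, if $i<g$, one negative edge of $C_i$.

Fix distinct $z_1,\dots,z_g\in G$. Let $\Gamma\subset G^3$ consist of the edges of each $T_i$ with third coordinate $z_i$, and the other cycle edges with any third coordinate in $G\setminus\{z_1,\dots,z_g\}$. Consider the face on which the rows above are tight and $u$ is supported on
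\[
\Gamma\cup(\{0\}\times F\times F)\cup(F\times\{0\}\times F)\cup(F\times F\times\{0\}).
\]
On this face each of the last three blocks has mass $h+c$. So $2(h+c)=|F|c$, that is, $2h=(|F|-2)c$.

The first two marginals force the edges of $C_i$ to have alternating masses $\xi_i$ (positive edges) and $c-\xi_i$ (negative edges). Put $\xi_g=c$. The third marginal at $z_i$ gives $\xi_i=2\xi_{i-1}+b_i\xi_0$. Hence $c=q\xi_0$. If the face is nonempty, it contains an integer point, and then $q\mid 2h$.

To find a point of the face, take $c=2h/(|F|-2)$ and $\xi_i=q_ic/q$. The cycle edges outside the $T_i$ have total mass $2gc$; spread each evenly over its $2g$ allowed third coordinates. Make $u$ uniform on each of the three blocks. The marginals are then correct.

A nontrivial character of $V$ has sum at most $\ell+1$ in absolute value over $F$. So if $r$ has at least two nonzero components,
\[
\hat u(r)\le \ell c+3(h+c)\frac{\ell+1}{|F|}=\frac{5\ell+3}2\,c\le\frac{|V|-\ell-3}2\,c=h .
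\]
Row $0$ and the bounds $u_j\le n$ hold because $n$ is large.
\end{proof}

\begin{proposition}\label{p:lownormal}
Let $m\ge(k+1)h$ and $D_k\mid h$. If $h\ge ND_k$ or $k\ge33$, then $P$ is normal.
\end{proposition}

\begin{proof}
Let $L$ be the least common denominator, with respect to $\Lambda$, of any set of at most $N$ vertices of $K$. Then $L\mid D_k\mid h$, and we claim $h\ge NL$. This is clear if $h\ge ND_k$. Let $k\ge33$. The polytope $Q_{k+1,k-1}$ is defined by inequalities with coefficients $0,\pm1$ and integer right-hand sides. Hadamard's determinant bound gives $NL\le N(d^{d/2})^N\le2^{kN^2}$. On the other hand, $\operatorname{lcm}(1,\dots,X)\ge2^X$ for $X\ge7$ \cite{N}. So Lemma~\ref{l:big} gives $D_k\ge2^{N^3-1}$, proving the claim. In particular $h\ge N$.

Let $\lambda\in tP\cap\Lambda$. While its mass exceeds $(k+1)th$, Lemma~\ref{l:cover} gives a point of mass at least $th/N\ge1$ that lies in no hyperplane of mass $th$. Remove a unit mass there; all hyperplane masses remain integers at least $th$. Thus $\lambda$ is the sum of $t(m-(k+1)h)$ unit masses and some $\lambda'\in thK\cap\Lambda$. The unit masses can be shared equally, so it suffices to split $\lambda'$ into $t$ points of $hK\cap\Lambda$.

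We use the standard argument for large dilates (cf.\ \cite{BGT}). By Carath\'eodory's theorem, $\lambda'=\sum\alpha_iL\kappa_i$ for at most $N$ vertices $\kappa_i$ of $K$ with least common denominator $L$. Here $\alpha_i\ge0$ and $\sum\alpha_i=tM$, where $M=h/L\ge N$. The fractional parts of the $\alpha_i$ give a point of $\Lambda$ whose coefficient sum is an integer below $N$. Complete it to coefficient sum $M$ with whole copies of the $L\kappa_i$. Divide the remaining copies into $t-1$ groups of $M$.
\end{proof}

\section{The window $(\rho-1)n<m\le\rho n$: integrality}\label{s:window}

In this section and the next, $m=\rho n-2s$ with $0\le2s<n$. The congruence in (b) says that $s$ is even.

\subsection*{Reduction to graphs on six vertices}
A \emph{hexad} consists of five affinely independent row labels and their sum. Put $\gamma=\max(1,N/32)\,n-s>0$.

\begin{lemma}\label{l:hexad}
At any point of the cube, the rows with slack less than $\gamma$ lie in a hexad.
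\end{lemma}

\begin{proof}
Four rows whose labels sum to zero have $\|\sum v_i\|_1=N-4$, hence mean slack at least $Nn/16-s\ge\gamma$. Six affinely independent rows exist only if $N\ge32$. A sum of six independent random signs has mean absolute value $15/8$, so such rows have $\|\sum v_i\|_1=15N/8-6$. Their mean slack is at least $Nn/32-s=\gamma$.

So a maximal affinely independent set among the rows in question has at most five elements. Any further such row is a sum of an odd number of them, and this number can only be five.
\end{proof}

Let $E$ consist of the empty set and the $15$ pairs in $\{1,\dots,6\}$. For $e\in E$, let $c_e\in\{\pm1\}^6$ be $-1$ exactly on $e$. The vectors $\pm c_e$ are all the sign vectors with product $1$.

A \emph{graph} is a vector $y\in\Z_{\ge0}^E$, viewed as a multigraph on six vertices with $y_\emptyset$ additional \emph{empty edges}. Write $U(y)=\sum y_e$, let $d_i(y)=\sum_{e\ni i}y_e$ be the degrees, and put
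\[
c(y)=\sum_ey_ec_e=\bigl(U(y)-2d_i(y)\bigr)_{i\le6},\qquad g(y)=\min_ic(y)_i .
\]
We use the same notation for real vectors $y$. The function $g$ is superadditive.

Fix a hexad and number its rows $1,\dots,6$. Column $j$ restricts to $\eta_jc_{e(j)}$ with $\eta_j=\pm1$. Each class $e\in E$ occurs $N/16$ times, counting the marked column in class $\emptyset$. Use the lattice coordinates $u_j=(n+\eta_jx_j)/2\in[0,n]$, and let $\bar u\in\R^E$ be their class sums. Since $\sum_{j\ne0}c_{e(j)}=\rho\ones$, we have
\begin{equation}\label{e:slack}
\sigma_i=c(\bar u)_i-s\qquad(1\le i\le6).
\end{equation}
So the six inequalities say that $g(\bar u)\ge s$.

To study four of the rows, split the sixteen coordinates of $y$ into eight pairs and put
\[
\alpha_0=y_\emptyset+y_{56},\quad\alpha_1=y_{34}-y_{12},\quad\alpha_2=y_{24}-y_{13},\quad\alpha_3=y_{23}-y_{14},\quad\beta_i=y_{i5}+y_{i6}\ \ (i\le4).
\]
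The first four entries of $c(y)$ form the vector $\sum\alpha_lf_l+\sum\beta_io_i$. They all equal $\theta$ if and only if
\begin{equation}\label{e:four}
\alpha_0=\theta-\tfrac12f_0\cdot\beta,\qquad\alpha_l=\tfrac12f_l\cdot\beta\quad(l=1,2,3).
\end{equation}
If also $y\ge0$, then
\begin{equation}\label{e:small}
2y_\emptyset+d_5+d_6=2\alpha_0+\textstyle\sum_i\beta_i=2\theta,\qquad|\alpha_l|\le\theta\quad(0\le l\le3).
\end{equation}

\subsection*{Decomposing graphs}
We use Tutte's perfect matching theorem, and Petersen's theorem that a multigraph of maximum degree at most $2\ell$ splits into $\ell$ \emph{pieces} of maximum degree at most $2$. See \cite{LP} for both.

\begin{lemma}\label{l:match}
If a loopless multigraph on six vertices has odd maximum degree $D$, then some matching covers all vertices of degree $D$.
\end{lemma}

\begin{proof}
Add edges between vertices of degree below $D$, and finally loops at one vertex, to make the graph $D$-regular. It suffices to find a perfect matching in this graph. If there is none, then by Tutte's theorem deleting some set $X$ leaves at least $|X|+2$ odd components. Each sends an odd number of edges to $X$, so $X\ne\emptyset$. Hence at most one of them has several vertices, and at most one is a looped vertex. At least $|X|$ of them therefore send $D$ edges each. So $X$ receives more than $D|X|$ edges, a contradiction.
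\end{proof}

\begin{lemma}\label{l:uncap}
If $s\ge0$ is even and a graph $z$ has $g(z)\ge ts$, then $z$ is a sum of $t$ graphs with $g\ge s$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. We claim that if $g(z)\ge3$, then some subgraph $M$ and some label $i\in\{1,2\}$ satisfy $g(M)\ge i$ and $g(z-M)\ge g(z)-i$. An empty edge will do, if there is one. Otherwise let $D$ be the maximum degree, so that $U(z)\ge2D+3$. If $D$ is odd, set aside a matching from Lemma~\ref{l:match}. At least $2D$ edges remain, and they split into $\lfloor D/2\rfloor$ pieces. For either parity of $D$, some piece $M$ has five or six edges. The graph $z-M$ has maximum degree at most $D-2$, so $i=U(M)-4$ works.

Iterating, we write $z$ as a sum of graphs $M$ with labels $i_M\in\{1,2\}$, where $g(M)\ge i_M$ and $\sum i_M=ts$. The number of labels $1$ is even. Pair them up, and then form $t$ groups of total label $s$.
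\end{proof}

\begin{proposition}\label{p:winint}
In the window, $P$ is integral if and only if $s$ is even.
\end{proposition}

\begin{proof}
Let $s$ be odd. For each edge $e$ of two disjoint triangles, set one coordinate of class $e$ to $s/2$. Set all other $u_j$ to $0$. The six hexad rows are tight, so the other rows hold by Lemma~\ref{l:hexad}. These six vectors $c_e$ are independent: a relation has $U=2d_i$ for all $i$ and $\sum d_i=2U$, so all its degrees vanish, and then it vanishes on each triangle. We have found a nonintegral vertex.

Let $s$ be even, and let $u$ be a vertex. Its tight rows lie in a hexad. Suppose at least five are tight. Applying \eqref{e:small} to each four of them gives $\bar u_e\le2s<n$ for all $e$. So $u$ is a vertex of the polyhedron $\{u\ge0:g(\bar u)\ge s\}$. This has IDP by Lemma~\ref{l:uncap}, so $u$ is integral.

Otherwise at most four coordinates are \emph{free}, meaning strictly between $0$ and $n$. They solve an invertible $\pm1$ system whose right-hand sides are integers of a common parity. By \cite[Lemma~2.2]{L}, such a system of order at most four has an integer solution unless its matrix is a Hadamard matrix of order four. In that case the free columns have types $f_0,\dots,f_3$ or $o_1,\dots,o_4$ on the tight rows. We apply \eqref{e:four} and \eqref{e:small} to $\bar u$ with $\theta=s$.

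For types $f_l$, the $\beta_i$ are multiples of $n$, hence zero, and so $\alpha=(s,0,0,0)$. For types $o_i$, the $\alpha_l$ are multiples of $n$, hence zero, and so every $\beta_i$ equals $s/2$. In either case each of these four integer sums contains exactly one free coordinate. So $u$ is integral.
\end{proof}

Theorem~\ref{B} now follows from Theorem~\ref{A}(i) and Propositions~\ref{p:mid}, \ref{p:lowmid}, \ref{p:lowint} and~\ref{p:winint}. Here $m>\rho n$ implies $m\ge\rho n+2$, since $\rho$ is odd.

\section{The window: normality}

Lemma~\ref{l:uncap} ignores the bounds $u_j\le n$ and the rows outside the hexad. The next lemma lets us restore both.

\begin{lemma}\label{l:pair}
Let $s\ge0$ be even, $n\ge2s+3$, and let $y$ be a graph with $g(y)\ge2s$. Then $y=p+q$ for graphs $p,q$ with $g(p),g(q)\ge s$ such that, for every $e$, we have $|p_e-q_e|\le5$ and no multiple of $n$ lies strictly between $p_e$ and $q_e$.
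\end{lemma}

\begin{proof}
Write $p,q=(y\pm\delta)/2$ with $\delta\equiv y\pmod2$. Call $e$ \emph{pinned} if $y_e\in2n\Z$. The conditions at $e$, including nonnegativity, hold if $|\delta_e|\le1$, or if $|\delta_e|=2$ and $e$ is not pinned.

Let $\eps\in\{0,1\}$ be the parity of $U(y)$, and put $\omega=c(y)-(2s+\eps)\ones$. Its entries are even and nonnegative. We need $|c(\delta)|\le\omega+\eps\ones$ entrywise.

\medskip
\emph{Case 1: at most three entries of $\omega$ vanish.}
List the vectors $c_e$ with $y_e$ odd, and add one extra $\ones$ if $\eps=1$. The list has even length. It suffices to find a signed sum $x$ of the list with $|x|\le\omega$, and to use its signs as $\delta$. For any signed sum $x$, the vector $\omega-x$ is twice an integer combination of sign vectors. So $x$ is even, and $\omega$ is congruent to $|x|$ or to $|x|+2\cdot\ones$ modulo $4$.

Shorten the list by two operations, as long as possible. Delete two members that are equal up to sign. Replace three members by a signed sum of them, if that sum is some $\pm c_e$. Signed sums of the new list are signed sums of the old one. If the list becomes empty, take $x=0$.

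Otherwise, multiply all members entrywise by one of them; this does not affect $|x|$. Up to signs, the list is now $\ones$ together with $c_e$ for an odd number of distinct nonempty edges. These edges pairwise intersect, because $\ones-c_{12}-c_{34}=c_{56}$. So they form a star or a triangle. After relabelling, the following values of $|x|$ are attained:
\[
\begin{array}{l|l|l}
\text{edges}&\text{first class mod }4&\text{second class mod }4\\\hline
12&(2,2,0,0,0,0)&(0,0,2,2,2,2)\\
12,13,14&(2,2,2,2,0,0)&(0,0,0,0,2,2)+4\e_i\quad(\text{any }i\le4)\\
12,\dots,16&(2,2,2,2,2,2)&4\e_i+4\e_j\quad(\text{any }i\ne j)\\
12,13,23&(2,2,2,2,2,2)&4\e_i\quad(\text{any }i\le3),\quad(0,0,0,4,4,4)
\end{array}
\]
For stars, let $\tau$ be the sign of $\ones$ and $T$ the sum of the edge signs. Then $(\tau,T)=(-1,1)$ gives the first class, and $(1,1)$ and $(-1,3)$ give the second. For the triangle, use $c_{12}+c_{13}+c_{23}\pm\ones$ and $c_{12}+c_{13}-c_{23}-\ones=-4\e_1$.

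The vector $\omega\ge0$ lies in one of the two classes and has at most three zeros. So it dominates one of the listed vectors.

\medskip
In the remaining cases we may assume $\omega_1=\dots=\omega_4=0$. Then vertices $1,\dots,4$ have the maximum degree $D$, and $y$ satisfies \eqref{e:four} and \eqref{e:small} with $\theta=2s+\eps$.

\medskip
\emph{Case 2: $D\le2n-2$.}
Set the empty edges aside. If $D$ is odd, remove a matching $M_1$ given by Lemma~\ref{l:match}. Let $D'$ be the maximum degree now; it is even. If $D'\equiv2\pmod4$, split the graph into $D'/2$ pieces and remove a smallest piece $M_2$. When present, $M_1$ has $2+g_1$ edges and $M_2$ has $4+g_2$ edges, with $0\le g_1\le1$ and $0\le g_2\le2$. Put $g_i=0$ if $M_i$ is absent. The remaining graph $R$ has maximum degree $D''\equiv0\pmod4$.

We split $R$ into two halves of maximum degree at most $D''/2$, whose sizes differ by at most $1$ and whose multiplicities differ by at most $2$. First share out pairs of parallel edges until every nonzero multiplicity is $1$ or $2$. Each component is then a closed trail, or a union of open trails with distinct endpoints of odd degree. Colour each trail alternately, choosing the first colours to balance the sizes. Start each closed trail of odd length at a vertex of $R$-degree at most $D''-2$. Such a vertex exists, because a $D''$-regular component has an even number of edges. This gives the required halves.

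Assign to each half the weight (size)${}-D''$, to $M_i$ the weight $g_i$, and to each empty edge the weight $1$. These weights are lower bounds for $g$, and they sum to $U(y)-2D=2s+\eps$. Give one half to $p$ and one to $q$, share the empty edges as evenly as possible, and give each $M_i$ to either side. The weight difference is a freely signed sum of $g_2$ and three numbers in $\{0,1\}$. Its absolute value can be made at most $1$, unless $g_2=2$ and those three numbers vanish.

In that event, if $y_\emptyset\ge2$, offset $M_2$ by sharing the empty edges with difference $2$. If $y_\emptyset=0$, then, since all pieces have six edges, $2s+\eps=D'\equiv2\pmod4$. This is impossible for even $s$.

So both sides have weight at least $s$, and $|\delta_e|\le2+1+2$. Their degrees are at most $\lfloor(D+3)/2\rfloor\le n$, and $y_\emptyset\le2s+1<n$. Hence all their entries lie in $[0,n]$.

\medskip
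\emph{Case 3: $D\ge2n-1$.}
We choose the values $\alpha',\beta'$ of the eight forms at $\delta$ so that \eqref{e:four} holds with $\theta=\pm\eps$. Take $\beta'\equiv\beta\pmod2$ with $\sum\beta'_i\equiv\sum\beta_i\pmod4$, and define $\alpha'$ by \eqref{e:four}. Then $\alpha'\equiv\alpha\pmod2$.

Each form has its own two coordinates. A value $0$ or $\pm1$ of the correct parity can be realized with $|\delta_e|\le1$. An even form can take the value $\pm2$ if its two coordinates are not both pinned: use two entries $\pm1$ if they are odd, and one entry $\pm2$ if they are even. By \eqref{e:small}, $\sum\beta_i$ is even and less than $2n$. Choose $\beta'$ as follows.
\begin{itemize}
\item No $\beta_i$ is odd. Take $\beta'=0$ if $4\mid\sum\beta_i$. Otherwise take $\beta'=2\e_i$ with $\beta_i>0$; this is realizable because $0<\beta_i<2n$.
\item Two $\beta_i$ are odd. Put suitable signs in these positions and $0$ elsewhere.
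\item All $\beta_i$ are odd and $\sum\beta_i\equiv2\pmod4$. Take $\beta'=(1,1,1,-1)$.
\end{itemize}
In these cases $|f_l\cdot\beta'|\le2$ for all $l$. So all $|\alpha'_l|\le1$ for a suitable sign in $\theta=\pm\eps$.
\begin{itemize}
\item All $\beta_i$ are odd and $4\mid\sum\beta_i$. If $\eps=1$, take $\beta'=f_0$ and $\theta=1$, giving $\alpha'=(-1,0,0,0)$. If $\eps=0$, take $\beta'=f_l$, where the coordinates of $\alpha_l$ are not both pinned. Then $\alpha'_l=\pm2$ and the other entries of $\alpha'$ vanish. Such an $l$ exists: otherwise \eqref{e:small} forces $\alpha=0$, and \eqref{e:four} gives $\beta_i=s$, which is even.
\end{itemize}

The degrees $d_1(\delta),\dots,d_4(\delta)$ are equal, and their sum is $2I+\sum\beta'_i$, where $I=\sum_{i<j\le4}\delta_{ij}$. For $l=1,2,3$, the coordinates of $\alpha_l$ contribute at most $|\alpha'_l|$ in absolute value to $I$ if $\alpha'_l\ne0$. If $\alpha'_l=0$, they contribute $0$, or $\pm2$ with a sign of our choice. Since $|\alpha'_1|+|\alpha'_2|+|\alpha'_3|\le3$, we can arrange $|I|\le3$. Then $|d_1(\delta)|\le\lfloor10/4\rfloor=2$.

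As $D\ge4s+5$, both $p$ and $q$ have $d_1\ge2s+2$. Each satisfies \eqref{e:four} with $\theta\in\{s,s+1\}$, so each has $d_5,d_6\le2s+2$ by \eqref{e:small}. Thus vertex $1$ has maximum degree in both, and $g(p),g(q)\ge s$.
\end{proof}

\begin{proposition}\label{p:winnormal}
If $s$ is even, $n\ge2s+3$ and $Nn\ge10^4$, then $P$ is normal.
\end{proposition}

\begin{proof}
Let $Z$ be an integer point of $tQ$ with $t\ge2$, and put $\xi=Z/t$. By induction on $t$, it suffices to find an integer point $u\in Q$ with $Z-u\in(t-1)Q$. Choose a hexad containing all rows with $\sigma_r(\xi)<\gamma$, and express $Q$ and $Z$ in its coordinates $u_j$. The graph $z=\bar Z$ has $g(z)\ge ts$.

\emph{Step 1: class sums.} For each $e$ choose an integer $\nu_e\ge0$ with $z_e/t\in I_e=[\nu_en,(\nu_e+1)n]$. By Lemma~\ref{l:uncap} we can write $z=p^1+\dots+p^t$ with all $g(p^i)\ge s$. Choose such a decomposition minimizing first $\sum_{i,e}\operatorname{dist}(p^i_e,I_e)$ and then $\sum_i\|p^i\|_2^2$.

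The function $\operatorname{dist}(\cdot,I_e)$ is convex, with breakpoints at multiples of $n$. So resplitting two summands by Lemma~\ref{l:pair} does not increase the first sum. It decreases that sum if an endpoint of some $I_e$ lay strictly between their $e$-coordinates. If some $p^i_e\notin I_e$, averaging gives such a pair. Hence all $p^i_e\in I_e$. The second minimization then gives $\|p^i-p^j\|_2^2\le16\cdot25$ for all $i,j$. Therefore $p=p^1$ satisfies $\|p-z/t\|_1\le80$.

\emph{Step 2: a real lift.} We need $u$ in the box
\[
B=\prod_j\bigl[\max(0,Z_j-(t-1)n),\ \min(n,Z_j)\bigr],
\]
which contains $\xi$. Fix a class $e$, and let $\ell$ of its coordinates have $Z_j>n$. If $\ell>\nu_e$, the upper bounds in this class sum to at least $\ell n\ge p_e$. If $\ell\le\nu_e$, they sum to at least $z_e-(t-1)\ell n\ge p_e$.

Now let $\ell'$ of its lower bounds be positive. If $\ell'\le\nu_e$, they sum to at most $\ell'n\le p_e$. If $\ell'>\nu_e$, they sum to at most $z_e-(t-1)\ell'n\le p_e$. Moving monotonically from $\xi$ within each class, we therefore find $\zeta\in B$ with $\bar\zeta=p$ and $\|\zeta-\xi\|_1\le80$.

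\emph{Step 3: rounding.} We use dependent rounding \cite{Sr}. While the current point is not integral, some class has two fractional coordinates $j,j'$. Move in one of the directions $\pm(\e_j-\e_{j'})$ until one of them becomes an integer, choosing the direction at random so that the mean displacement is zero. After at most $d$ moves we reach an integer point $u\in B$ with $\bar u=p$.

Each $\sigma_r$ evolves as a martingale, and each increment lies, conditionally on the past, in an interval of length $2$. The Azuma--Hoeffding inequality gives
\[
\Pr\bigl(|\sigma_r(u)-\sigma_r(\zeta)|\ge T\bigr)\le2\exp(-T^2/2d).
\]
For $T=\sqrt{2N\ln(2N)}$ this is less than $1/N$. So some outcome satisfies $|\sigma_r(u)-\sigma_r(\xi)|\le80+T$ for all $r$. We check that $80+T\le\gamma$, using $s\le(n-3)/2$.
\begin{itemize}
\item If $N\le64$, then $\gamma\ge Nn/64>156$ and $80+T<106$.
\item If $128\le N\le2048$, then $\gamma\ge7Nn/256>273$ and $80+T<265$.
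\item If $N\ge4096$, then $\gamma\ge3N/32$. At $N=4096$ we have $80+T<352<384$, and $(80+T)/N$ decreases with $N$.
\end{itemize}
Each row outside the hexad therefore has $0\le\sigma_r(u)\le2\sigma_r(\xi)\le t\sigma_r(\xi)$. These are exactly its conditions for $u\in Q$ and $Z-u\in(t-1)Q$. The hexad rows hold by \eqref{e:slack}, since $g(p)\ge s$ and $g(z-p)\ge(t-1)s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
A normal member is integral, and has $m\ne(\rho-1)n+1$ by Theorem~\ref{A}(ii). Conversely, let $P$ be integral with $m\ne(\rho-1)n+1$, and apply Theorem~\ref{B}.

Type (a) is normal by Theorem~\ref{A}(i). In type (b), $n-2s=m-(\rho-1)n$ is odd, positive and different from $1$, so $n\ge2s+3$. Proposition~\ref{p:winnormal} applies if $Nn\ge10^4$, which is automatic for $k\ge12$. Type (c) is normal by Proposition~\ref{p:lownormal} if $k\ge33$ or $m-n\ge2ND_k$.
\end{proof}

\end{document}
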